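\documentclass[oneside,a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[body={14.5true cm,22true cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}
\numberwithin{equation}{theorem}

\newcommand{\po}{\partial\Omega_c}
\newcommand{\ua}{\uparrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathscr G}
\newcommand{\V}{\mathscr V}
\newcommand{\Z}{\mathscr Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\pagestyle{plain}
\title{The Soul Conjecture for Alexandrov Spaces That Are Smooth at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
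\thanks{2020 \emph{Mathematics Subject Classification}. 53C20, 53C23.
\newline\indent\emph{Key words and phrases.} Alexandrov space, soul, Sharafutdinov retraction, submetry, geodesic net.}

\begin{abstract}
Let $A$ be an open nonnegatively curved Alexandrov space which is a Riemannian manifold outside a compact set. We prove that the Sharafutdinov retraction of $A$ is a submetry, and hence that the Soul Conjecture holds for $A$. The dimension, the codimension of the soul and the singularities inside the compact set are arbitrary. In fact, smoothness of the metric near one level set of the Busemann function forces the retraction to be a submetry on the whole region which that level set encloses.
\end{abstract}
\maketitle

\section*{Introduction}

By the Soul Theorem of Cheeger and Gromoll \cite{CG}, an open manifold of nonnegative sectional curvature is diffeomorphic to the normal bundle of a closed totally geodesic submanifold, its soul. Sharafutdinov \cite{Sh} retracted the manifold onto the soul by a short (that is, $1$-Lipschitz) map. Perelman found that this map is rigid.

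\begin{theorem}[\cite{Per2}]\label{thm:per}
The Sharafutdinov retraction of an open manifold with $\sec\ge0$ is a Riemannian submersion. If $\sec>0$ at some point, then the soul is a point.
\end{theorem}

Call a finite-dimensional Alexandrov space \emph{open} if it is complete, noncompact and without boundary. An open nonnegatively curved Alexandrov space $A$ again has a soul $S$, which is a compact convex subset without boundary, and a short Sharafutdinov retraction $\pi:A\to S$ \cite{Per1}. The main problem about these spaces is whether Theorem \ref{thm:per} survives.

\begin{problem}[see \cite{Per2,Li,LR}]\ 

\noindent(0.2.1) Submetry Conjecture: $\pi$ maps every ball onto the ball of the same radius about the image of its center.

\noindent(0.2.2) Soul Conjecture: if the curvature has a positive lower bound on some nonempty open set, then $S$ is a point.
\end{problem}

The case of a soul of codimension one follows from the work of Shioya and Yamaguchi \cite{SY}. Li \cite{Li} proved (0.2.1) for topologically nice spaces with souls of codimension two. Rong and Wang \cite{RW} proved (0.2.2) in dimension four. Li and Rong \cite{LR} proved (0.2.1) when all normal directions at a regular point of $S$ are tangent to rays. A general contractibility theorem was announced in the preprint \cite{CDM}, but these later papers treat both conjectures as open.

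We prove both conjectures in all dimensions and codimensions, under a hypothesis which concerns only points far from the soul. Call a point of $A$ \emph{smooth} if it has a neighborhood isometric to an open subset of a $C^\infty$ Riemannian manifold. Let $f$ be the Busemann function from which $S$ is constructed, let $a_0=\max f$, and let $\Omega_c=\{f\ge c\}$.

\begin{thmA}
Let $A$ be an open nonnegatively curved Alexandrov space. Suppose that for some $c<a_0$ every point of $\po$ is a smooth point of $A$. Then $\pi:\Omega_c\to S$ is a submetry.

More precisely, for $c\le b<a_0$, $x\in\partial\Omega_b$ and $q\in S$, there is a minimal geodesic of length $|\pi(x)q|$ which lies in $\partial\Omega_b$ and joins $x$ to $\pi^{-1}(q)$.
\end{thmA}

The level set itself need not be a smooth hypersurface.

\begin{corollary}\label{cor:main}
Let $A$ be an open nonnegatively curved Alexandrov space which is smooth outside a compact set, or only along level sets $\partial\Omega_{c_i}$ with $c_i\to-\infty$. Then the Submetry Conjecture and the Soul Conjecture hold for $A$.
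\end{corollary}

Nothing is assumed near the soul or near the region of positive curvature. The soul may be singular, it may consist entirely of singular points of $A$, and $A$ need not be a topological manifold. For example, the corollary applies to $S^3\times_{S^1}N$ for every open nonnegatively curved Alexandrov space $N$ which has an isometric circle action and is smooth outside a compact set. We do not prove the conjectures in general: smoothness along the level set is used in an essential way.

Let us describe the proof. Perelman's argument starts at the soul and moves outward by the normal exponential map. In our setting normal geodesics need not exist for any uniform time. We therefore work on $\po$ and return to the soul by the gradient flow of $f$, which is short and preserves the fibers of $\pi$. The task is to lift the geodesics of $S$ through every point of $\po$.

Yamaguchi's flat rectangles give lifts through the points of $\po$ closest to $S$. From these we extract a minimal set which is invariant under lifting. We call such sets \emph{leaves} (Definition \ref{def:leaf}). A leaf need not be totally geodesic, and we do not know in advance that it is a submanifold. Its normal vectors are nevertheless rigid.

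\begin{keylemma}\label{key}
Let $L$ be a leaf near $\po$. Parallel translation along the lifted geodesics in $L$ takes normal vectors of $L$ to normal vectors of $L$.
\end{keylemma}

For dual leaves of a given Riemannian submersion this is part of Wilking's theory \cite{Wi}, and we use his transversal Jacobi equation in the form of an index computation. Here there is no submersion yet, and shortness of $\pi$ has to take its place.

We then move $L$ along a parallel family of normals. As in \cite{Per2}, Berger's comparison theorem shows that the lifts do not get longer. It remains to show that they stay over the same points of $S$. Perelman's maximum principle for this step extends geodesics of $S$, which is impossible at singular points. We replace it by a summation over a finite weighted geodesic graph in $S$ which is in equilibrium at every vertex. Such graphs exist in every compact nonnegatively curved Alexandrov space without boundary (Proposition \ref{prop:graph}). This rests on the measure-preserving geodesic flow of Kapovitch--Lytchak--Petrunin \cite{KLP} and Bru\`e--Mondino--Semola \cite{BMS}.

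The paper is arranged as follows.

Section 1 recalls the background and constructs the first leaf.

Section 2 derives Theorem A from Proposition \ref{prop:graph}.

Section 3 contains the applications.

Section 4 proves Proposition \ref{prop:graph}.

\section{Preliminaries}

We use the following notation.

\noindent $|xy|$, $[xy]$: the distance, and a minimal geodesic, from $x$ to $y$;

\noindent $\ua_x^y$: the direction of $[xy]$ at $x$;

\noindent $\log_xy=|xy|\ua_x^y$, with a fixed Borel choice when $[xy]$ is not unique;

\noindent $k=\dim S$. We assume $k\ge1$, since otherwise there is nothing to prove.

Geodesics are locally minimizing and have unit speed. A point of $S$ is \emph{regular} if its tangent cone in $S$ is $\mathbb R^k$. General references are \cite{BGP,Pet2}.

\subsection{Souls and level sets}
The function $f$ is concave and proper, and $S\subset f^{-1}(a_0)$. For $c<a_0$ we have $\po=f^{-1}(c)$, and $f=c+\operatorname{dist}_{\po}$ on $\Omega_c$. Every point starts a ray along which $f$ decreases at unit rate. Following the gradient curves of $f$ up to level $b$ defines a short retraction $\pi_b:A\to\Omega_b$ with $\pi\circ\pi_b=\pi$. See \cite{Per1} and \cite[Section 1]{Li}.

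\begin{lemma}\label{lem:level}
If $c<b<a_0$, then $\pi_b(\po)=\partial\Omega_b$. If $A$ has one end, then $\po$ is connected.
\end{lemma}

\begin{proof}
Given $x\in\partial\Omega_b$, minimize $f$ on the compact set $\pi_b^{-1}(x)\cap\Omega_c$. Every point lies in the image of the gradient flow for all small positive times \cite[Section 2.2]{Pet2}, and $f$ has no critical points below level $a_0$. Hence the minimum is $c$.

Every component of $A\setminus\Omega_c$ contains a ray. If $A$ has one end, this set is therefore connected, and so is its image $\po$ under $\pi_c$.
\end{proof}

If $A$ has more than one end, the splitting theorem gives $A=S\times\mathbb R$, and $\pi$ is the projection. So we assume that $A$ has one end.

We need the following case of a theorem of Yamaguchi.

\begin{theorem}[\cite{Ya}; see {\cite[Theorem 0.5]{Li}}]\label{thm:rect}
Let $f$ be constant and greater than $c$ on $[pq]$. Let $\gamma_0$ be a shortest path from $p$ to $\po$ which is perpendicular to $[pq]$. Then $\gamma_0$, $[pq]$ and some shortest path from $q$ to $\po$ are three sides of an isometrically embedded flat rectangle.
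\end{theorem}

If $[pq]$ extends beyond $p$ inside its level set, then perpendicularity is automatic, by the first variation formula.

\subsection{Generic geodesics in the soul}
The soul has no boundary, so the following theorem applies to it.

\begin{theorem}[{\cite[Theorem 1.6]{KLP}, \cite{BMS}}]\label{thm:flow}
On an Alexandrov space without boundary, almost every tangent vector generates a geodesic defined for all times. The geodesic flow preserves the Liouville measure.
\end{theorem}

We fix a set $S'\subset S$ and a family $\G$ of complete geodesics of $S$ as in the next lemma. An \emph{edge} is an arc $\sigma|_{[a,b]}$, $a<b$, of some $\sigma\in\G$, such that both ends lie in $S'$ and $\sigma$ is minimal on a neighborhood of $[a,b]$. An edge is the only minimal geodesic between its ends.

\begin{lemma}\label{lem:generic}
One can choose $S'$ of full measure and consisting of regular points, and $\G$ invariant under shifts and reversal of time, so that the following hold.
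\begin{enumerate}
\item If $\sigma\in\G$, then $\sigma(t)\in S'$ for almost all $t$. If $p\in S'$, then almost every direction at $p$ generates a member of $\G$.
\item Each $p\in S'$ is joined by an edge to almost every point of $S$.
\item Each edge $\sigma|_{[a,b]}$ is a uniform limit of edges $\sigma|_{[a+T_i,b+T_i]}$ with $T_i\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an interval \emph{exceptional} for a complete geodesic if the geodesic is minimal on it, but on no neighborhood of it. There is at most one exceptional interval with a given midpoint. By Theorem \ref{thm:flow} and Fubini's theorem, for almost every regular $p$ and almost every $v\in T_pS$, the interval $[0,|v|]$ is not exceptional for the geodesic with direction $v$. Let $S_0$ be the set of such $p$.

Apply Poincar\'e recurrence to the countably many sets of geodesics which are minimal on a given rational interval and take its ends into given balls of a countable base. We obtain a family $\G_0$ of full measure with the following property, in both time directions: an arc with a minimal two-sided extension is a limit of arbitrarily late minimal arcs of the same geodesic.

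Inductively, let $S_{j+1}$ consist of the points of $S_j$ at which almost every direction generates a member of $\G_j$. Let $\G_{j+1}$ consist of the members of $\G_j$ which lie in $S_{j+1}$ at almost all times. All these sets have full measure, by invariance and Fubini's theorem. Put $S'=\bigcap S_j$ and $\G=\bigcap\G_j$. Then (1) holds. Property (2) follows because $\exp_p$ is short on the set of minimizing vectors, and so takes null sets to null sets. For (3), use recurrence of a slightly longer arc and perturb $T_i$.
\end{proof}

For an edge $e=[pq]$ and vectors $u\in T_pS$, $u'\in T_qS$, put
\[
s_e(u,u')=-\ip{u}{\ua_p^q}-\ip{u'}{\ua_q^p}.
\]

\begin{lemma}\label{lem:edge}
For each edge $e=[pq]$ there is $C_e$ such that, for all $p',q'\in S$,
\[
|p'q'|\ge|pq|+s_e(\log_pp',\log_qq')-C_e\bigl(|pp'|^2+|qq'|^2\bigr).
\]
\end{lemma}

\begin{proof}
Extend $e$ by a length $\ell$ at both ends to a minimal geodesic $[p^-q^+]$. Hinge comparison gives
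\[
|p^-p'|\le\ell+\ip{\log_pp'}{\ua_p^q}+|pp'|^2/(2\ell),
\]
and similarly at $q$. Now use $|p'q'|\ge|p^-q^+|-|p^-p'|-|q'q^+|$.
\end{proof}

\subsection{Leaves}
Consider a family $L=(L_p)_{p\in S'}$ of nonempty compact sets $L_p\subset\pi^{-1}(p)$, with bounded union, such that:
\begin{itemize}
\item[(L1)] for each edge $[pq]$ and each $x\in L_p$ there is $x'\in L_q$ with $|xx'|=|pq|$.
\end{itemize}
Extend the edge beyond $p$ and apply (L1) to the extension. Since $\pi$ is short, the two resulting segments at $x$ form a minimal geodesic. Geodesics do not branch, so $x'$ is unique. Thus $x\mapsto x'$ is a homeomorphism $L_p\to L_q$, the \emph{holonomy} of the edge.

For the same reason, each $\sigma\in\G$ with $\sigma(0)=p\in S'$ has a unique \emph{lift} through $x\in L_p$. This is a complete geodesic $\gamma$ of $A$ such that $\pi\circ\gamma=\sigma$, and $\gamma(t)\in L_{\sigma(t)}$ whenever $\sigma(t)\in S'$.

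\begin{definition}\label{def:leaf}
Such a family is a \emph{leaf} if in addition:
\begin{itemize}
\item[(L2)] the holonomy group of closed edge paths at $p$ acts on $L_p$ with all orbits dense;
\item[(L3)] the sets $L_p$ carry probability measures which are preserved by holonomy.
\end{itemize}
\end{definition}

Along a lift, $f$ is concave and bounded, hence constant. By (L2), a leaf and all its lifts lie in one level set of $f$.

\begin{lemma}\label{lem:first}
For every $c<a_0$, the level set $\po$ contains a leaf.
\end{lemma}

\begin{proof}
For $p\in S'$, let $M_p$ be the compact set of directions of shortest paths from $p$ to $\po$. Given an edge $[pq]$ and $v,w\in M_p$, Theorem \ref{thm:rect} gives two rectangles, whose opposite sides have directions $\bar v,\bar w\in M_q$. We compare these as in \cite[Lemma 2.2]{Li}, which follows \cite{Pet1}. The cone $T_qA$ splits off the direction of the edge. The segments in the rectangles from $q$ to $\exp_p(\eps v)$ and $\exp_p(\eps w)$ have initial vectors $(|pq|,\eps\bar v)$ and $(|pq|,\eps\bar w)$. Hinge comparison and $\eps\to0$ give $\angle(v,w)\le\angle(\bar v,\bar w)$. By symmetry equality holds. So $v\mapsto\bar v$ is a well-defined isometry $M_p\to M_q$.

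The closure of the group generated by closed edge paths is a compact group of isometries of $M_p$. Take one of its orbits, with the invariant probability measure, and transport it to all points of $S'$. Let $L$ consist of the endpoints of the corresponding shortest paths. Each of these paths, reversed, is a gradient curve of $f$. Hence $L_q\subset\pi^{-1}(q)$. The rectangles give (L1), and (L2) and (L3) pass to continuous equivariant images.
\end{proof}

\section{Proof of Theorem A}

Say that $q_1,\dots,q_m$ \emph{surround} $p\in S'$ if each $[pq_i]$ is an edge and the convex hull of the directions $\ua_p^{q_i}$ is a neighborhood of $0$ in $T_pS$. A \emph{graph} is a finite set of points of $S'$ together with some edges between them.

\begin{proposition}\label{prop:graph}
Every point of $S'$ is a vertex of a graph $\Gamma$ with the following properties.
\begin{enumerate}
\item Each vertex is surrounded by its neighbors.
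\item There are weights $\lambda_e>0$ on the edges such that $\sum_{e=[pq]}\lambda_e\ua_p^q=0$ at each vertex $p$.
\end{enumerate}
\end{proposition}

This statement concerns $S$ alone, and we prove it in Section 4.

Assume the hypothesis of Theorem A. By compactness there is $r>0$ such that $\{|f-c|\le3r\}$ consists of smooth points with $0\le\sec\le r^{-2}$, and the injectivity radius exceeds $r$ on $\{|f-c|\le2r\}$. A leaf is \emph{near} $\po$ if $|f-c|<r$ on it. Until Section 2.4 we fix such a leaf $L$. Tangent vectors at nearby points are compared by parallel translation.

\subsection{Horizontal spaces}
Let $x\in L_p$, and let $\sigma\in\G$ have $\sigma(0)=p$ and $\sigma'(0)=\xi$. Write $\xi^x=\gamma'(0)$, where $\gamma$ is the lift through $x$. Choose $\ell<r/2$ such that $\sigma|_{[-\ell,\ell]}$ is an edge.

\begin{lemma}\label{lem:H}\ 
\begin{enumerate}
\item The map $\xi\mapsto\xi^x$ extends to a linear isometry of $T_pS$ onto a subspace $H_x\subset T_xA$.
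\item If $y=\exp_xw$ and $|w|<r$, then $\bigl|\ip{\log_p\pi(y)}{\xi}-\ip{w}{\xi^x}\bigr|\le|w|^2/\ell$.
\item If $y\in L_{p'}$ is close to $x$, then $H_y$ contains a vector within $C|xy|$ of $\xi^x$. For $p'=p$ one can take $\xi^y$. The constant depends only on $A$, $r$ and a lower bound for $\ell$.
\end{enumerate}
In particular, the distance between $H_x$ and $H_y$ is at most $C_p|xy|$, uniformly in $x\in L_p$.
\end{lemma}

\begin{proof}
(1) Since $\pi$ is short, $\angle(\xi,\eta)\le\angle(\xi^x,\eta^x)$. Replacing $\eta$ by $-\eta$ gives equality.

(2) Put $u=\log_p\pi(y)$, so that $|u|\le|w|$. By hinge comparison in $S$ and in $A$,
\[
2\ell\le|\sigma(-\ell)\pi(y)|+|y\gamma(\ell)|\le2\ell+\ip u\xi-\ip w{\xi^x}+|w|^2/\ell .
\]
Reverse $\sigma$ for the other inequality.

(3) Lift at $y$ a sequence of edges from $p'$ to points tending to $\sigma(\ell)$. In the limit we get $z$ with $\pi(z)=\sigma(\ell)$, $\ua_y^z\in H_y$ and $|yz|=|p'\sigma(\ell)|\le|y\gamma(\ell)|$. Hinge comparison at $x$ gives
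\[
|\gamma(-\ell)y|+|yz|\le2\ell+|xy|^2/\ell\le|\gamma(-\ell)z|+|xy|^2/\ell .
\]
By angle comparison, $\ua_y^z$ is within $C|xy|$ of $-\ua_y^{\gamma(-\ell)}$. By smoothness, the latter vector is within $C|xy|$ of $\xi^x$.
\end{proof}

The \emph{tangent cone} of $L_p$ at $x$ is the set of limits of $\eps_i^{-1}\log_xy_i$, where $y_i\in L_p$ and $\eps_i\to0^+$. It is orthogonal to $H_x$, by (2). A vector $\nu\in T_xA$ is \emph{normal} to $L$ if $\nu\perp H_x$ and $\ip\nu w\le0$ for all $w$ in this cone.

Now fix a lift $\gamma$ of $\sigma\in\G$, and put $E=\{t:\sigma(t)\in S'\}$. For $t\in E$ write
\[
H_t=H_{\gamma(t)},\qquad g_t(y)=\ip{\log_{\sigma(t)}\pi(y)}{\sigma'(t)}.
\]
A field $X$ along $\gamma$ is \emph{vertical} if $X(t)\perp H_t$ for all $t\in E$. Let $R\ge0$ be the Jacobi operator along $\gamma$, and let
\[
I(X,Y)=\int\bigl(\ip{X'}{Y'}-\ip{RX}{Y}\bigr)dt .
\]

\begin{lemma}\label{lem:index}
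Let $X$ be a smooth vertical field on $[t_0,t_1]$, where $t_0,t_1\in E$. Put $\alpha_\eps=\exp(\eps X)$. Then
\begin{equation}\label{eq:index}
g_{t_1}(\alpha_\eps(t_1))-g_{t_0}(\alpha_\eps(t_0))\le\tfrac12\eps^2I(X,X)+o(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Divide $\sigma|_{[t_0,t_1]}$ into edges. At each division time $t$, Lemma \ref{lem:H}(2), applied to a basis of directions, gives $|\sigma(t)\,\pi(\alpha_\eps(t))|=O(\eps^2)$. Apply Lemma \ref{lem:edge} to each edge and add. The linear terms cancel at the interior division points. So the length of $\pi\circ\alpha_\eps$ is at least $t_1-t_0$ plus the left side of \eqref{eq:index}, up to $O(\eps^4)$. It is at most the length of $\alpha_\eps$, which equals $t_1-t_0+\frac12\eps^2I(X,X)+o(\eps^2)$.
\end{proof}

\subsection{Proof of Key Lemma \ref{key}}
Let $0\in E$, and let $\nu(t)$ be a parallel unit field along $\gamma$ with $\nu(0)$ normal to $L$. We must show that $\nu(t)$ is normal to $L$ for all $t\in E$.

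For $t\in E$ put $H_t^0=H_t\cap\gamma'(t)^\perp$. For $\eta\in H^0_t$, let $J_{t,\eta}$ be the Jacobi field with $J_{t,\eta}(t)=0$ and $J_{t,\eta}'(t)=\eta$. Let $\V$ be the linear span of all these fields, and let $\Z\subset\V$ be the subspace of vertical fields.

Two facts are immediate. First, $J_{t,\eta}$ is vertical only if $\eta=0$, since $H_s\to H_t$ as $s\to t$ in $E$. Second, for $Z\in\Z$ and $J\in\V$, the constant $\ip{Z'}J-\ip Z{J'}$ is zero: for $J=J_{t,\eta}$, evaluate it at $t$.

\medskip
\emph{Step 1: each $J\in\V$ is realized in $L$.} By this we mean that there are lifts $\gamma_\eps$, $\eps>0$, of members of $\G$, whose initial data have right derivative $(J(0),J'(0))$ at $\eps=0$, where $\gamma_0=\gamma$. No continuity in $\eps>0$ is required. By smoothness of the geodesic flow, the same then holds at all times.

The zero field is realized. Suppose that $\gamma_\eps$ realizes $J$, and let $t\in E$ and $\eta\in H_t^0$. Choose $t_\eps\to t$ with $\pi(\gamma_\eps(t_\eps))\in S'$. The space $H_{\gamma_\eps(t_\eps)}$ contains $\gamma_\eps'(t_\eps)$ and tends to $H_t$. Directions of lifts are dense in its unit sphere. We can therefore replace $\gamma_\eps$ by a lift through $\gamma_\eps(t_\eps)$ with velocity $\gamma_\eps'(t_\eps)+\eps\eta+o(\eps)$. The new family realizes $J+J_{t,\eta}$. Induction completes the step.

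\medskip
\emph{Step 2: the structure of $\V$.} Let $J\in\V$ and $t\in E$ satisfy $J(t)\perp H_t$, and let $\gamma_\eps$ realize $J$. Choose $t_\eps=t+o(\eps)$ so that $y_\eps=\gamma_\eps(t_\eps)$ lies over $S'$. By Lemma \ref{lem:H}(2), $|\pi(y_\eps)\sigma(t)|=o(\eps)$. By Lemma \ref{lem:generic}(2), these two points are joined by a path of two edges of total length $o(\eps)$. Its holonomy takes $y_\eps$ to a point $x_\eps\in L_{\sigma(t)}$ with $|x_\eps y_\eps|=o(\eps)$.

Let $\tilde\gamma_\eps$ be the lift of $\sigma$ through $x_\eps$. By Lemma \ref{lem:H}(3), its data at time $t$ are within $O(\eps)$ of those of $\gamma$. Along a subsequence the difference quotients converge to a Jacobi field $Z$, with
\[
Z(t)=J(t),\qquad|Z'(t)|\le C|Z(t)|.
\]
The field $Z$ is vertical, by Lemma \ref{lem:H}(2). Both $\gamma_\eps'(t_\eps)$ and $\tilde\gamma'_\eps(t)$ lie within $o(\eps)$ of $H_{x_\eps}$. Hence $Z'(t)-J'(t)\in H_t$. Both fields are orthogonal to $\gamma'$, so $Z-J=J_{t,\eta}$ for some $\eta\in H^0_t$. Thus $Z\in\Z$.

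If $J\in\Z$, then $\eta=0$ and $Z=J$, for every subsequence. So \emph{each $Z\in\Z$ is realized by lifts of $\sigma$ itself}. It also satisfies $|Z'|\le C|Z|$ on $E$, with $C$ locally bounded on $\mathbb R$. Consequently a nonzero field in $\Z$ never vanishes.

For any $t\in\mathbb R$, the space of values $\V(t)$ contains the vectors $J_{s,\eta}(t)/(t-s)$. It therefore contains every limit of the spaces $H_s^0$ as $s\to t$ in $E$. Together with the construction above, this gives
\[
\V(t)=H_t^0\oplus\Z(t)\qquad(t\in E).
\]
It also gives $\dim\V(t)\ge k-1+\dim\Z$ for all $t$. Since $E$ is dense and rank is lower semicontinuous, equality always holds. Hence
\[
N(t)=\bigl(\V(t)\oplus\mathbb R\gamma'(t)\bigr)^\perp
\]
is a smooth bundle along $\gamma$.

\medskip
\emph{Step 3: $N$ is parallel and $R|_N=0$.} Let $Y$ be a unit section which is parallel for the connection induced on $N$. Differentiating $\ip Y{J_{t,\eta}}\equiv0$ twice at $t$ gives $\ip{Y'(t)}\eta=0$. Thus $Y'(t)\in\Z(t)$ for $t\in E$, and by continuity for all $t$.

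Let $Z_i$ be a basis of $\Z$. Let $\varphi$ be a smooth function supported in $(t_0,t_1)$, where $t_0,t_1\in E$. Define functions $h_i$ and a vertical field $X$ by
\[
\sum h_i'Z_i=-2\varphi Y',\qquad h_i(t_0)=0,\qquad X=\varphi Y+\sum h_iZ_i .
\]
Then $X$ vanishes near $t_0$, and it agrees near $t_1$ with some $Z\in\Z$. Put $U=\varphi Y$ and $W=\sum h_i'Z_i$. The Jacobi equation and the identities $\ip{Z_i'}{Z_j}=\ip{Z_i}{Z_j'}$ and $\ip{Z_i'}{U}=-\ip{Z_i}{U'}$ give
\begin{align*}
|X'|^2-\ip{RX}X={}&\Bigl\langle\sum h_iZ_i',\ \sum h_iZ_i+2U\Bigr\rangle'\\
&+|U'|^2+4\ip{U'}W+|W|^2-\ip{RU}U .
\end{align*}
Therefore
\begin{equation}\label{eq:transversal}
I(X,X)=\ip{Z'}{Z}(t_1)+\int\Bigl(\varphi'^2-\varphi^2\bigl(3|Y'|^2+\ip{RY}Y\bigr)\Bigr)dt .
\end{equation}

We claim that
\begin{equation}\label{eq:boundary}
g_{t_1}\bigl(\exp(\eps Z(t_1))\bigr)=\tfrac12\eps^2\ip{Z'}Z(t_1)+o(\eps^2).
\end{equation}
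Fix an integer $m\ge1$ and put $y_j=\exp(\frac{j\eps}mZ(t_1))$ for $0\le j\le m$. Work in normal coordinates at $\gamma(t_1)$. By Step 2 there is $x_j\in L_{\sigma(t_1)}$ within $o(\eps)$ of $y_j$, at which the lift of $\sigma$ has velocity $\gamma'+\frac{j\eps}mZ'+o(\eps)$. Moreover,
\[
\log_{x_j}y_{j+1}-\log_{x_j}y_j=\tfrac\eps mZ+O(\eps^3).
\]
Apply Lemma \ref{lem:H}(2) at $x_j$ to both $y_j$ and $y_{j+1}$. Since $Z\perp\gamma'$, we get
\[
g_{t_1}(y_{j+1})-g_{t_1}(y_j)=\frac{j\eps^2}{m^2}\ip{Z'}Z(t_1)+O(\eps^2/m^2)+o(\eps^2),
\]
where the constant in $O(\cdot)$ is independent of $m$. Sum over $j$, let $\eps\to0$, and then let $m\to\infty$. This proves \eqref{eq:boundary}.

Combining \eqref{eq:index}, \eqref{eq:transversal} and \eqref{eq:boundary}, we obtain
\[
\int\varphi^2\bigl(3|Y'|^2+\ip{RY}Y\bigr)\,dt\le\int\varphi'^2\,dt
\]
for every compactly supported $\varphi$. We may take $\varphi=1$ on any given interval, with the right side arbitrarily small. Since $R\ge0$, it follows that $Y'=0$ and $RY=0$.

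\medskip
\emph{Step 4: conclusion.} For $Z\in\Z$, both $Z(0)$ and $-Z(0)$ are tangent to $L_{\sigma(0)}$, by Step 2. Hence $\nu(0)\in N(0)$. By Step 3, $\nu$ is vertical and $R\nu=0$.

Let $t_*\in E$, and let $w=\lim\eps_i^{-1}\log_{\gamma(t_*)}y_i$ be tangent to $L_{\sigma(t_*)}$. Let $\gamma_i$ be the lift of $\sigma$ through $y_i$. As in Step 2, a subsequence gives a vertical Jacobi field $J$ such that $J(t_*)=w$ and $J(0)$ is tangent to $L_{\sigma(0)}$. Write
\[
J=(a+\beta t)\nu+J^\perp,\qquad J^\perp\perp\nu .
\]
Here $a\le0$, since $\nu(0)$ is normal. It suffices to prove $\beta=0$.

Along the sequence $\eps_i$, equality holds in \eqref{eq:index} for $X=J$, up to $o(\eps_i^2)$. Indeed, $\alpha_i=\exp(\eps_iJ)$ is $o(\eps_i)$-close to the geodesic $\gamma_i$ in $C^1$. By the first variation formula at $\gamma_i$, its length is
\[
t_1-t_0+\ip{\log_{\gamma_i(t)}\alpha_i(t)}{\gamma_i'(t)}\Big|_{t_0}^{t_1}+o(\eps_i^2).
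\]
By Lemma \ref{lem:H}(2) at $\gamma_i(t)$, the scalar product equals $g_t(\alpha_i(t))+o(\eps_i^2)$ for $t=t_0,t_1$.

Let $\pm T\in E$, and let $X$ be vertical on $[-T,T]$, with $X(-T)=J(-T)$ and $X(T)=0$. Add \eqref{eq:index} for $X$ and for $J-X$, and use the equality for $J$. This gives $I(J,J)\le I(X,X)+I(J-X,J-X)$, that is,
\[
I(X,J-X)\le0 .
\]
Take $X=\psi\nu+\chi J^\perp$. Here $\psi$ is affine with $\psi(-T)=a-\beta T$ and $\psi(T)=0$, and $\chi$ is a fixed smooth function equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Since $\nu'=0$ and $R\nu=0$,
\[
I(X,J-X)=\frac{\beta^2T^2-a^2}{2T}+I\bigl(\chi J^\perp,(1-\chi)J^\perp\bigr).
\]
The last term does not depend on $T>1$. Letting $T\to\infty$ gives $\beta=0$. \qed

\subsection{Moving a leaf}

\begin{lemma}\label{lem:move}
Let $\nu$ be a unit normal to $L$ at $x\in L_p$. For $0\le t\le r$, the point $\exp_x(t\nu)$ lies on a leaf.
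\end{lemma}

\begin{proof}
For $q\in S'$, let $\Lambda_q$ be the closure of the set of parallel translates of $\nu$ along lifts of edge paths from $p$ to $q$. By Key Lemma \ref{key} and the continuity of $H$ on $L_q$, every vector of $\Lambda_q$ is orthogonal to $H$.

The family $\Lambda$ satisfies the analogues of (L2) and (L3). To see this, let the closed edge paths at $p$ act by parallel translation on the compact space of orthonormal frames over $L_p$. This action commutes with the right action of the orthogonal group. By (L2), a minimal closed invariant subset projects onto $L_p$. Its right translates therefore cover all frames. So some minimal subset $M$ contains a frame with first vector $\nu$. The closed subgroup $\{g:Mg=M\}$ acts simply transitively on the fibers of $M\to L_p$, because intersecting minimal sets coincide. Integrating its Haar measure against the measure in (L3) gives an invariant measure on $M$. The first-vector map takes $M$ onto $\Lambda_p$. Thus all orbits in $\Lambda_p$ are dense, and the sets $\Lambda_q$ carry probability measures $\mu_q$ preserved by translation. These measures have full support.

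For $v\in\Lambda_q$ and $0\le t\le r$, put
\[
u(v,t)=\log_q\pi(\exp tv),\qquad\rho(v,t)=|u(v,t)| .
\]
The function $\rho$ is continuous, it is $1$-Lipschitz in $t$, and $\rho(v,0)=0$. We shall show that $\rho\equiv0$.

Let $e=[qq']$ be an edge. Let $v(s)$ be the parallel field along its lift, going from $v\in\Lambda_q$ to $v'\in\Lambda_{q'}$. This field is perpendicular to the lift, and $0\le\sec\le r^{-2}$. By Berger's comparison theorem (Rauch II, see \cite{CE}), the map $(s,t)\mapsto\exp(tv(s))$ is short on the Euclidean rectangle $[0,|qq'|]\times[0,r]$. Hence
\begin{equation}\label{eq:berger}
|\exp(t'v)\,\exp(tv')|\le\sqrt{|qq'|^2+(t-t')^2}.
\end{equation}

Fix a graph $\Gamma$ as in Proposition \ref{prop:graph}. The constants below depend on $\Gamma$ and $r$. We have $\rho(v,t')\le\rho(v,t)+|t-t'|$. So \eqref{eq:berger}, Lemma \ref{lem:edge} and the shortness of $\pi$ give, for each edge of $\Gamma$,
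\begin{equation}\label{eq:strain}
s_e\bigl(u(v,t'),u(v',t)\bigr)\le C_0\bigl((t-t')^2+\rho(v,t)^2+\rho(v',t)^2\bigr).
\end{equation}
In particular,
\[
D_e(v,t):=C_0\bigl(\rho(v,t)^2+\rho(v',t)^2\bigr)-s_e\bigl(u(v,t),u(v',t)\bigr)\ge0 .
\]
For a vertex $q$ and $v\in\Lambda_q$, let $D(v,t)$ be the sum of $D_e(v,t)$ over the edges at $q$. Put
\[
\Phi(t)=\sum_{q\in\Gamma}\int\rho(v,t)^2\,d\mu_q(v).
\]
Since the measures are preserved, Proposition \ref{prop:graph}(2) gives $\sum_e\lambda_e\int s_e=0$. As all weights are positive,
\begin{equation}\label{eq:sum}
\sum_{q\in\Gamma}\int D(v,t)\,d\mu_q(v)\le C_1\Phi(t).
\end{equation}

Next, \eqref{eq:strain} can be rewritten as
\[
-\ip{u(v,t')-u(v,t)}{\ua_q^{q'}}\le D_e(v,t)+C_0(t-t')^2 .
\]
The vertex $q$ is surrounded by its neighbors, so
\[
\rho(v,t+h)-\rho(v,t)\le|u(v,t+h)-u(v,t)|\le C_2\bigl(D(v,t)+h^2\bigr).
\]
For $0<h\le T\le r$, integrate over $t\in[0,T-h]$. Since $\rho$ is $1$-Lipschitz and vanishes at $t=0$, we get
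\[
h\rho(v,T)-h^2\le C_2\int_0^TD(v,t)\,dt+C_2rh^2 .
\]
The choice $h=\rho(v,T)/(2+2C_2r)$ gives $\rho(v,T)^2\le C_3\int_0^TD(v,t)\,dt$. With \eqref{eq:sum}, this yields
\[
\Phi(T)\le C_1C_3\int_0^T\Phi(t)\,dt .
\]
By Gronwall's inequality, $\Phi\equiv0$. The measures have full support, and every point of $S'$ is a vertex of some such $\Gamma$. Hence $\rho\equiv0$.

The sets $L^t_q=\exp(t\Lambda_q)$ therefore lie in $\pi^{-1}(q)$. They satisfy (L1), by \eqref{eq:berger} and the shortness of $\pi$. They inherit (L2) and (L3) from $\Lambda$.
\end{proof}

\subsection{Completion of the proof of Theorem A}
Let $F$ be the closure of the union of all leaves near $\po$. We first show that $\po\subset F$. By Lemmas \ref{lem:level} and \ref{lem:first}, it suffices to show that $F$ contains every $x\in\po$ with $|xF|<r$.

Choose a leaf $L$ near $\po$ such that $d=\inf_{p\in S'}|xL_p|<r$. Take $p_i$ with $|xL_{p_i}|\to d$, and let $x_i\in L_{p_i}$ be closest to $x$. Write
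\[
w_i=\log_{x_i}x=h_i+\nu_i,\qquad h_i\in H_{x_i},\quad\nu_i\perp H_{x_i}.
\]
By the first variation formula, $\nu_i$ is normal to $L$. For any lift $\gamma$ with $\gamma(0)=x_i$, the function $|x\gamma(t)|^2-t^2$ is concave. So for $t\ge0$,
\[
d^2\le|x\gamma(t)|^2\le|w_i|^2-2t\ip{h_i}{\gamma'(0)}+t^2 .
\]
The vectors $\gamma'(0)$ are dense in the unit sphere of $H_{x_i}$. Hence $|h_i|^2\le|w_i|^2-d^2\to0$, and so $\exp_{x_i}\nu_i\to x$. By Lemma \ref{lem:move}, these points lie on leaves. For large $i$ those leaves are near $\po$, since their levels tend to $c$. Thus $x\in F$.

Now let $x\in\po$ and $q\in S$. Approximate $x$ by points $y_i$ of leaves. Choose $q_i\to q$ joined to $\pi(y_i)$ by edges, and lift these edges at $y_i$. Each lift lies in a level set of $f$. A subsequence converges to a minimal geodesic in $\po$, of length $|\pi(x)q|$, from $x$ to $\pi^{-1}(q)$.

If $x\in\partial\Omega_b$ with $c<b<a_0$, then $x=\pi_b(y)$ for some $y\in\po$, by Lemma \ref{lem:level}. Apply $\pi_b$ to the geodesic just constructed at $y$. The image lies in $\partial\Omega_b$, joins $x$ to $\pi^{-1}(q)$, and has length at most $|\pi(x)q|$. Since $\pi$ is short, it is a minimal geodesic of exactly this length.

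Finally, $\Omega_c\setminus f^{-1}(a_0)$ is dense in $\Omega_c$. By compactness, for every $x\in\Omega_c$ and $q\in S$ there is $x'\in\Omega_c\cap\pi^{-1}(q)$ with $|xx'|=|\pi(x)q|$. So $\pi|_{\Omega_c}$ is a submetry. \qed

\section{Applications}

\begin{corollary}\label{cor:local}
Under the hypothesis of Theorem A, suppose that the curvature has a positive lower bound on a nonempty open set $U\subset\Omega_c$. Then $S$ is a point.
\end{corollary}

\begin{proof}
Suppose not. Choose $x\in U$ with $c<f(x)<a_0$. By Theorem A, $x$ starts a nontrivial minimal geodesic on which $f$ is constant. Apply Theorem \ref{thm:rect} to a subarc in its interior which lies in $U$. The resulting rectangle contains a nondegenerate, isometrically embedded flat triangle inside $U$. This contradicts the positive lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The sets $\Omega_{c_i}$ exhaust $A$. Apply Theorem A and Corollary \ref{cor:local} to them.
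\end{proof}

Li and Rong also conjecture that $\pi$ is a fiber bundle map whenever every point of $S$ is weakly $k$-strained, that is, has $k+1$ directions with pairwise obtuse angles. They prove this under the additional assumption that $\pi$ is a submetry \cite[Theorem D]{LR}. So their Canonical Bundle Conjecture also holds in our setting.

\begin{corollary}
Let $A$ be as in Corollary \ref{cor:main}. If every point of $S$ is weakly $k$-strained, then $\pi:A\to S$ is a fiber bundle map.
\end{corollary}

\section{Geodesic Graphs in the Soul}

We now prove Proposition \ref{prop:graph}. A \emph{field} on a subset of $S'$ assigns to each of its points $p$ a vector $u(p)\in T_pS$. No regularity is required. For $e=[pq]$ write $s_e(u)=s_e(u(p),u(q))$. A field on the vertices of a graph is \emph{contracting} if $s_e(u)\le0$ for all its edges.

We use the duality between stresses and infinitesimal motions familiar from tensegrity frameworks \cite{RoW}. By Stiemke's theorem of the alternative, there are $\lambda_e>0$ with $\sum\lambda_es_e=0$ provided that every contracting field has $s_e(u)=0$ for all $e$. The equation $\sum\lambda_es_e=0$ is exactly Proposition \ref{prop:graph}(2).

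\subsection{Control by a finite set}

\begin{lemma}\label{lem:stable}
Let $q_1,\dots,q_m$ surround $p$. There are $\delta,C>0$ with the following property. If $p',q_i'$ are within $\delta$ of $p,q_i$ and all $[p'q_i']$ are edges, then the $q_i'$ surround $p'$, and
\[
|u|\le C\max_i\bigl(-\ip u{\ua_{p'}^{q_i'}}\bigr)\qquad\text{for all }u\in T_{p'}S .
\]
\end{lemma}

\begin{proof}
Write $\xi_i=\ua_p^{q_i}$ and $\xi_i'=\ua_{p'}^{q_i'}$. Choose $a_i>0$ with $\sum a_i\xi_i=0$. As $p'\to p$ and $q_i'\to q_i$, the edges converge, because their limits are the unique minimal geodesics. By lower semicontinuity of angles, $\limsup\ip{\xi_i'}{\xi_j'}\le\ip{\xi_i}{\xi_j}$. On the other hand,
\[
\sum a_ia_j\ip{\xi_i'}{\xi_j'}\ge0=\sum a_ia_j\ip{\xi_i}{\xi_j}.
\]
So the Gram matrices converge. All the tangent spaces involved are $\mathbb R^k$. Hence the configurations of directions converge up to isometry, and the lemma follows.
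\end{proof}

Given $K\subset S'$, put $K_0=K$, and obtain $K_{j+1}$ by adding to $K_j$ all points surrounded by points of $K_j$. We say that $K$ \emph{generates} $\bigcup K_j$.

\begin{lemma}\label{lem:generate}
Some finite set generates $S'$.
\end{lemma}

\begin{proof}
Every point of $S'$ is surrounded by some finite set, by Lemma \ref{lem:generic}(1). Given $\eta>0$, choose a finite $\eta$-net in $S'$, and let $K$ be the union of surrounding sets for its points. Let $Q$ be the set generated by $K$. Let $O$ be the open set of points which have a neighborhood contained in $Q$ up to a null set. By Lemmas \ref{lem:stable} and \ref{lem:generic}(2), $O$ contains every point surrounded by points of $Q$. In particular, $O$ is $\eta$-dense.

We claim that $\overline O$ is convex. Let $x,y\in O$, and take small balls $B_x,B_y$ about them. Consider the vectors $v$ based in $B_x$ for which $t\mapsto\exp(tv)$, $0\le t\le2$, is an edge from $Q\cap B_x$ to $Q\cap B_y$. They form a set of positive Liouville measure, by Lemma \ref{lem:generic}(2) and the shortness of exponential maps. By Theorem \ref{thm:flow}, the velocities of these edges at their midpoints also form a set of positive measure. By Fubini's theorem, there is $p\in S'$ at which such velocities span $T_pS$. Choose a basis among them. The $2k$ ends of the corresponding edges surround $p$, so $p\in O$. Shrinking the balls, we find a midpoint of $x$ and $y$ in $\overline O$. By closedness, any two points of $\overline O$ have a midpoint in $\overline O$, and the claim follows.

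Thus $\overline O$ is a nonnegatively curved Alexandrov space of dimension $k$, within Hausdorff distance $\eta$ of $S$. For small $\eta$, Perelman's stability theorem \cite{Per1,Ka} shows that it is homeomorphic to $S$. It therefore has no boundary, the boundary being a topological invariant \cite{Per1}. But a closed convex subset with nonempty interior has its frontier contained in its boundary (see \cite[Theorem 2.13]{Li}). Hence $\overline O=S$.

Finally, let $p\in S'$ and take points surrounding it. We can perturb them to points of $Q$ joined to $p$ by edges. By Lemma \ref{lem:stable} they still surround $p$. So $p\in Q$.
\end{proof}

Fix a finite generating set $K$ which contains the point prescribed in Proposition \ref{prop:graph}. Put $\|u\|=\max_K|u|$. Say that a graph containing $K$ \emph{controls} its vertex $p$ with constant $C$ if $|u(p)|\le C\|u\|$ for all contracting fields $u$ on it. This property persists when the graph is enlarged.

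\begin{lemma}\label{lem:control}
Each $p\in S'$ has a neighborhood $U$ and a constant $C$ such that every point of $U\cap S'$ is controlled with constant $C$ by some graph.
\end{lemma}

\begin{proof}
If $s_{[pq]}(u)\le0$, then $-\ip{u(p)}{\ua_p^q}\le|u(q)|$. So a point surrounded by controlled points is controlled. By induction on $j$, each point of $K_j$, and hence of $S'$, is controlled by some graph.

By Lemmas \ref{lem:stable} and \ref{lem:generic}(2), \emph{almost every} point near a given point of $S'$ is controlled with a uniform constant. Apply this to points $q_i$ surrounding $p$. For \emph{every} $p'\in S'$ near $p$, we can then choose uniformly controlled points $q_i'$ near $q_i$ which are joined to $p'$ by edges. Apply Lemma \ref{lem:stable} once more.
\end{proof}

\subsection{Proof of Proposition \ref{prop:graph}}
Recurrence shows that no edge can be contracted by much.

\begin{lemma}\label{lem:cycle}
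For each edge $e$ and each $\delta>0$ there is a graph containing $K$ and $e$ on which every contracting field satisfies $|s_e(u)|\le\delta\|u\|$.
\end{lemma}

\begin{proof}
Write $e=\sigma|_{[0,l]}$ and $p=\sigma(0)$. Choose $\ell>0$ such that $\sigma|_{[-3\ell,l]}$ is an edge and $\sigma(-2\ell),\sigma(-\ell)\in S'$. Apply Lemma \ref{lem:generic}(3) to $\sigma|_{[-3\ell,-2\ell]}$, and put $x_i=\sigma(T_i-2\ell)$. Choose $y_i\to\sigma(-\ell)$ joined by edges to both $x_i$ and $p$.

Form a closed edge path as follows. Start with $e$, continue along $\sigma$ to $x_i$, dividing this arc into edges, and return by $[x_iy_i]$ and $[y_ip]$. The path has corners only at $x_i$, $y_i$ and $p$. By lower semicontinuity of angles, these corners straighten as $i\to\infty$.

Add $s_{e'}(u)$ over the edges $e'$ of the path. The terms cancel at all vertices except the corners. If $u$ is contracting, all the summands are nonpositive, and therefore
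\[
|s_e(u)|\le\delta_i\bigl(|u(x_i)|+|u(y_i)|+|u(p)|\bigr),\qquad\delta_i\to0 .
\]
By Lemma \ref{lem:control}, we can enlarge the path to a graph which controls these three points with a constant independent of $i$. Take $i$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Let $\mathscr K$ be the vector space of fields on all of $S'$ which satisfy $s_e(u)=0$ for every edge $e$. The space of all fields is the algebraic dual of $\bigoplus_{p\in S'}T_p^*S$, and $\mathscr K$ is the annihilator of the span of the $s_e$. So any linear function of $u|_K$ which vanishes on $\mathscr K$ is a finite linear combination of the $s_e$. The space of such functions is finite-dimensional. Hence there are a graph $\Gamma_0\supset K$ and a constant $C\ge1$ such that every field on $\Gamma_0$ satisfies
\[
\min_{v\in\mathscr K}\|u-v\|\le C\max_{e\in\Gamma_0}|s_e(u)| .
\]

Add to $\Gamma_0$ the graphs given by Lemma \ref{lem:cycle} for its edges, with $\delta=1/(2C)$. Join each point of $K$ to a set surrounding it. Then, working downward in $j$, join each vertex in $K_{j+1}\setminus K_j$ to a surrounding subset of $K_j$. The result is a finite graph $\Gamma$. Each of its vertices is surrounded by its neighbors, which is (1). Moreover, $\Gamma$ controls each of its vertices.

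Let $u$ be contracting on $\Gamma$. Subtracting a member of $\mathscr K$ changes none of the numbers $s_e(u)$. So we may assume that $\|u\|=\min_{v\in\mathscr K}\|u-v\|$. Then
\[
\|u\|\le C\max_{e\in\Gamma_0}|s_e(u)|\le\tfrac12\|u\| .
\]
Thus $u$ vanishes on $K$, and by control it vanishes at every vertex. So $s_e(u)=0$ on all edges of $\Gamma$. Stiemke's theorem now gives (2).
\end{proof}

\end{document}
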